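\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ared}{\mathcal A_{\rm red}}
\newcommand{\Km}{\mathsf K_m}
\newcommand{\Dm}{\mathsf D_m}
\newcommand{\Tp}{\mathsf T_p}
\newcommand{\Sp}{\mathsf S_p}
\newcommand{\Pp}{\mathsf P_p}
\newcommand{\Pq}{\mathsf P_q}
\newcommand{\Pmz}{\mathsf P_m^z}
\newcommand{\Kdr}{K_{\rm dr}}
\newcommand{\Hs}{\mathcal H}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\as}{as}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

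\title{Preconditioners of nearly linear cost, robust for all parameters,\\ for a control-volume discretization of Biot's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the condensed displacement--rotation--pressure system of the stabilized control-volume method of Wei and Zhao. Their inexpensive preconditioners are robust under a condition on storage and permeability. Their unconditional preconditioners contain an elasticity solve inside the pressure block. We show that neither is needed: on every shape-regular quadrilateral or hexahedral mesh, and for all physical parameters, the exact pressure Schur complement is equivalent to a sparse matrix minus an explicit rank-one term. We also prove the equivalence of the mechanics block with its block-diagonal part on a much larger class of meshes, which includes all quasi-uniform and algebraically graded meshes with arbitrarily distorted shape-regular cells. Finally, one auxiliary unknown per vertex removes the nearly incompressible displacement solve. On this class of meshes in two dimensions, and on Cartesian meshes in three, a time step with $N$ cells is then solved to relative accuracy $\varepsilon$ in $O(N\log^3N\log(1/\varepsilon))$ operations, uniformly in the Lam\'e parameters, the storage coefficient, the size of the permeability, and the time step.
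\end{abstract}

\section{Introduction}

An implicit time step for Biot's model of poroelasticity leads to a large indefinite linear system. The system is hardest to solve when the solid is nearly incompressible and both storage and drainage are weak. A robust preconditioner should keep the iteration count bounded in all these limits, and each iteration should be cheap.

Multipoint stress methods reduce the number of unknowns by eliminating the stress around each vertex; see \cite{AKNY,YY} for quadrilateral and cuboid grids. Fu and Zhao \cite{FZ} obtained this localization with piecewise constant fields. Wei and Zhao \cite{WZ} extended their method to Biot's equations and stabilized it with rotation jumps. The result is a symmetric cell-centered system for displacement, rotation, and pressure.

Robust preconditioners for other discretizations are usually derived from weighted norms \cite{MW}. Lee, Mardal, and Winther \cite{LMW} used a total pressure variable. They also observed that, on a clamped domain, its mean value needs a separate weight and otherwise produces one outlying eigenvalue. B{\ae}rland et al.\ \cite{BLMW} used a rank-one correction for weakly symmetric mixed elements. Both papers take the storage coefficient to be of order at least $\alpha^2/\lambda$. Hong and Kraus \cite{HK} allow arbitrary storage for $H(\Div)$-conforming displacements. For a control-volume elasticity scheme with vertex rotations, Fu and Zhong \cite{FZh} split the energy into a shear part and a vertex-based volumetric part. They proved a two-grid bound that is independent of $\lambda/\mu$ for each fixed pair of grids.

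The analysis of \cite{WZ} leaves three issues open. First, its uncoupled preconditioners are proved robust only when a ratio $\Theta_h$ is bounded, for instance when $c_0\gtrsim\alpha^2/\Kdr$ \cite[Theorem~3.6]{WZ}. Its Schur-consistent preconditioners need no such condition, but they nest a displacement solve in the pressure block and are reported to be about five to ten times slower. Second, the bounds rest on a mechanics equivalence \cite[Theorem~3.3]{WZ} that is proved for sufficiently fine meshes of $O(h^2)$-perturbed parallelograms in 2D and for Cartesian meshes in 3D. Third, the theory assumes exact solves with a displacement block that becomes nearly singular as $\lambda/\mu\to\infty$. We address all three, without changing the discrete solution.

\begin{enumerate}[label=(\roman*)]
\item The pressure Schur complement is equivalent to the form
\[
c_0\|p\|^2+\alpha^2\Kdr^{-1}\|p-\bar p\|^2+|p|_z^2,
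\]
where $\bar p$ is the mean of $p$ and $|p|_z^2$ is the Darcy energy. This holds on every shape-regular mesh and for all parameters (Theorem~\ref{thm:schur}).

\item The mechanics equivalence holds with an explicit mesh quantity $\Lambda_h$ (Theorems~\ref{thm:infsup} and~\ref{thm:mech}). This quantity is bounded on the meshes of \cite{WZ}, and on all quasi-uniform or algebraically graded shape-regular meshes, in 2D and 3D.

\item Hence uncoupled block-diagonal and triangular preconditioners are robust with no condition on the parameters (Theorem~\ref{thm:main}). The uncorrected preconditioner $\diag(\Dm,\Pmz)$ of \cite{WZ} has at most one outlying eigenvalue, whose size we determine (Corollary~\ref{cor:outlier}).

\item In 2D, and on Cartesian meshes in 3D, an equivalent four-field system has a robust preconditioner with scalar blocks, which can be applied in nearly linear time (Theorems~\ref{thm:four} and~\ref{thm:cost}). The natural vertex pressure is not inf--sup stable, so the usual mass-matrix block fails. We identify the correct block.
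\end{enumerate}

Section~\ref{sec:disc} recalls the scheme and proves the elasticity inf--sup estimate. Section~\ref{sec:prec} analyzes the preconditioners and their cost. Section~\ref{sec:concl} states what remains open. The paper is theoretical and reports no computations.

\section{The control-volume discretization for the Biot model}\label{sec:disc}

\subsection{The mathematical model}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polygon or polyhedron. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, and $\bar p$ for the mean of $p$. The equations are
\begin{gather*}
\Ac(\sigma+\alpha pI)=\tfrac12(\nabla u+\nabla u^\top),\qquad -\Div\sigma=g_u,\\
z=-K\nabla p,\qquad \partial_t(c_0p+\alpha\Div u)+\Div z=g_p,
\end{gather*}
with $u=0$ and $p=0$ on $\partial\Omega$. The constants satisfy $\mu>0$, $\lambda\ge0$, $0<\alpha\le1$, and $c_0\ge0$. The tensor $K$ is bounded, symmetric, and uniformly positive definite. Put $\Kdr=\lambda+2\mu/d$ and $c_\lambda=\alpha^2/\Kdr$. With $\tau^D$ the deviatoric part of $\tau$, the isotropic compliance is given by
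\begin{equation}\label{eq:A}
\|\tau\|_\Ac^2:=(\Ac\tau,\tau)=\frac{\|\tau^D\|^2}{2\mu}+\frac{\|\tr\tau\|^2}{d^2\Kdr},
\qquad\text{so}\qquad
\frac{\|\tau\|^2}{d\Kdr}\le\|\tau\|_\Ac^2\le\frac{\|\tau\|^2}{2\mu}.
\end{equation}
The asymmetry is $\as\tau=\tau_{21}-\tau_{12}$ in 2D and $\as\tau=(\tau_{32}-\tau_{23},\tau_{13}-\tau_{31},\tau_{21}-\tau_{12})^\top$ in 3D. We let $J(a)$ be the skew matrix with $\as J(a)=a$.

We use the following classical fact \cite{GR}. If $r\in L^2(\Omega)$ and $\bar r=0$, then
\begin{equation}\label{eq:bog}
\Div y=r\quad\text{and}\quad\|\nabla y\|\le C_\Omega\|r\|\qquad\text{for some }y\in H_0^1(\Omega)^d .
\end{equation}

\subsection{Discrete spaces and fully discrete formulation}

Consider a conforming mesh of macrocells $M$, each a multilinear image of $[0,1]^d$, with diameters $h_M$. Macro-facets are denoted by $F$. An interior point $x_M$, the edge midpoints, and the facet centers $x_F$ (the means of the vertices of $F$) divide $M$ into $2^d$ subcells $E$. They divide $F$ into $2^{d-1}$ subfacets $f$. Each subcell has $d$ subfacets. We set $\nu_f=\int_fn$, and write $\nu_{M,f}$ when $n$ points out of $M$. The vectors $\nu_F$ and $\nu_{M,F}$ are defined in the same way. The subcells at a vertex form its interaction region.

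\emph{Shape regularity} means that the cell maps, scaled by $h_M^{-1}$, are uniformly bi-Lipschitz, that $|E|\ge ch_M^d$, and that $|\det(\nu_f)_{f\subset\partial E}|\ge ch_M^{d(d-1)}$. It is assumed throughout. Constants hidden in $\lesssim$ and $\simeq$ depend only on $\Omega$, the shape regularity, and the fixed stabilization parameter $\delta_\gamma>0$ below. They never depend on the mesh size or on $\lambda,\mu,\alpha,c_0,K,\Delta t$.

Cells that touch have comparable sizes. The continuous multilinear interpolant of the vertex values $\max_{M\ni a}h_M$ therefore has bounded gradient. Since $\Omega$ is Lipschitz, this gives
\begin{equation}\label{eq:hlip}
h_M\lesssim h_{M'}+\dist(M,M')\qquad\text{for all }M,M'.
\end{equation}

Let $V_h$ consist of the subcellwise constant vector fields $\xi$ for which $\xi\cdot\nu_f$ is single-valued on every subfacet. For planar facets this is the space of \cite{FZ,WZ}. The fluxes $\xi\cdot\nu_f$ are its degrees of freedom, and
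\begin{equation}\label{eq:dof}
\|\xi\|_{L^2(E)}^2\simeq h_M^{2-d}\sum_{f\subset\partial E}|\xi\cdot\nu_f|^2 .
\end{equation}
Stresses in $\Sigma_h$ have rows in $V_h$. The spaces $U_h$, $\Gamma_h$, and $P_h$ for displacement, rotation, and pressure consist of macrocellwise constants. With boundary jumps equal to traces, define
\begin{gather*}
b(\tau,v)=\sum_f\tau\nu_f\cdot\jump v=\sum_Mv_M\cdot\sum_{f\subset\partial M}\tau\nu_{M,f},
\qquad
\|v\|_{1,h}^2=\sum_Fh_F^{d-2}|\jump v|^2,\\
|\eta|_{\gamma,h}^2=\sum_{F\not\subset\partial\Omega}h_F\|\jump\eta\|_{L^2(F)}^2,
\qquad s(\eta,\eta)=\delta_\gamma\mu|\eta|_{\gamma,h}^2,
\end{gather*}
where $h_F=\operatorname{diam}F$. The form $b$ is also used on $V_h\times P_h$. Scaling and \eqref{eq:dof} give
\begin{equation}\label{eq:binfsup}
|\eta|_{\gamma,h}\lesssim\|\eta\|,\qquad
\sup_{\tau\in\Sigma_h}\frac{b(\tau,v)}{\|\tau\|}\simeq\|v\|_{1,h},
\end{equation}
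and the second relation also holds on $V_h\times P_h$.

A backward Euler step of \cite{WZ} determines $(\sigma,u,\gamma,\hat z,p)\in\Sigma_h\times U_h\times\Gamma_h\times V_h\times P_h$ from
\begin{gather*}
(\Ac(\sigma+\alpha pI),\tau)+b(\tau,u)+(\as\tau,\gamma)=0,\qquad
b(\sigma,v)=-(g_u,v),\qquad
(\as\sigma,\eta)=s(\gamma,\eta),\\
((\Delta tK)^{-1}\hat z,\xi)=b(\xi,p),\qquad
\alpha(\Ac(\sigma+\alpha pI),wI)+c_0(p,w)+b(\hat z,w)=r_p(w),
\end{gather*}
for all test functions $(\tau,v,\eta,\xi,w)$. Here $r_p$ contains the source and the previous time level.

\subsection{The condensed three-field matrix}

We identify discrete functions with coefficient vectors, and write $(\mathsf Ax,x)$ for the quadratic form of a matrix $\mathsf A$. For $m=(v,\eta)$ set
\[
\ell_m(\tau)=b(\tau,v)+(\as\tau,\eta),\qquad \|m\|_h^2=\|v\|_{1,h}^2+\|\eta\|^2 .
\]
Let $\|\ell_m\|_*$ and $\|\ell_m\|_{\Ac'}$ be the norms on $\Sigma_h'$ dual to $\|\cdot\|$ and $\|\cdot\|_\Ac$. Eliminating $\hat z$ produces the Darcy energy
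\[
|p|_z^2=\sup_{\xi\in V_h}\frac{b(\xi,p)^2}{((\Delta tK)^{-1}\xi,\xi)},
\]
which is positive definite by \eqref{eq:binfsup}. Eliminating $\sigma$ then gives the sparse matrix
\[
\Ared=\begin{bmatrix}-\Km&-\mathsf L\\-\mathsf L^\top&\Tp\end{bmatrix}.
\]
Its quadratic form at $x=(m,p)$ is
\begin{equation}\label{eq:var}
(\Ared x,x)=\min_{\tau\in\Sigma_h}\Bigl\{\|\tau+\alpha pI\|_\Ac^2+2\ell_m(\tau)\Bigr\}-s(\eta,\eta)+c_0\|p\|^2+|p|_z^2 .
\end{equation}
In particular $\Tp\succ0$ and
\begin{equation}\label{eq:Km}
(\Km m,m)=\|\ell_m\|_{\Ac'}^2+s(\eta,\eta).
\end{equation}
As in \cite{WZ}, $\Dm=\diag(\mathsf K_{uu},\mathsf K_{\gamma\gamma})$ is the block-diagonal part of $\Km$. The rotation mass matrix is $\mathsf M_\gamma$.

\subsection{Well-posedness on general meshes}

The \emph{distortion} $\omega_M$ is the least number such that some affine map sends the vertices and the center of $[0,1]^d$ to within $\omega_M$ of the corresponding vertices of $M$ and of $x_M$. Thus $\omega_M\le h_M$. Below, $h$ and $\omega$ denote the piecewise constant functions with values $h_M$ and $\omega_M$.

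The first lemma transfers a divergence-free field to $\Sigma_h$. It extends the flux reconstruction of \cite{FZ,WZ} to arbitrary cells. The point is that the distortion multiplies $\nabla w$ and not $w/h$.

\begin{lemma}\label{lem:transfer}
Let $w\in C_c^\infty(\Omega)^{d\times d}$ have divergence-free rows. Define $R_hw\in\Sigma_h$ by $(R_hw)\nu_f=\int_fwn$. Then $b(R_hw,\cdot)=0$, $\|R_hw\|\lesssim\|w\|+\|h\nabla w\|$, and
\begin{equation}\label{eq:transfer}
|(\as(w-R_hw),\eta)|\lesssim|\eta|_{\gamma,h}\|h\nabla w\|+\|\eta\|\,\|\omega\nabla w\|\qquad\forall\eta\in\Gamma_h .
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from the divergence theorem, \eqref{eq:dof}, and the trace inequality. For the third, let $w$ now denote one row, and let $w_F$ be its mean on $F$. Define
\begin{gather*}
\Psi_{M,F}=\int_F\bigl((w-w_F)\cdot n_M\bigr)(x-x_F),\qquad
Y_{M,F}=\int_F(x-x_F)n_M^\top,\\
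Z_E=\sum_{f\subset\partial E}(x_{F(f)}-x_M)\nu_{M,f}^\top-|E|I,
\end{gather*}
where $F(f)$ is the macro-facet containing $f$. Since $\int_Mw=\int_{\partial M}(w\cdot n_M)(x-x_M)$, splitting $x-x_M=(x-x_F)+(x_F-x_M)$ gives
\[
\int_M(w-R_hw)=\sum_{F\subset\partial M}\Psi_{M,F}+D_M(w),\qquad
D_M(w)=\sum_{F\subset\partial M}Y_{M,F}w_F+\sum_{E\subset M}Z_E(R_hw)|_E .
\]
The entries of $Y_{M,F}$ and $Z_E$ are translation-invariant homogeneous polynomials of degree $d$ in the vertices of $M$ and $x_M$. They vanish when $M$ is a parallelepiped with center $x_M$, and hence on all affine configurations. So they are $O(\omega_Mh_M^{d-1})$.

For constant $w$ we have $R_hw=w$ and $\Psi_{M,F}=0$, so $D_M(w)=0$. We may therefore subtract the cell mean from $w$. The trace and Poincar\'e inequalities then yield
\[
|D_M(w)|\lesssim\omega_Mh_M^{d/2}\|\nabla w\|_{L^2(M)},\qquad
|\Psi_{M,F}|\lesssim h_M^{d/2+1}\|\nabla w\|_{L^2(M)} .
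\]
The terms $\Psi_{M,F}$ vanish on $\partial\Omega$ and have opposite signs on the two sides of an interior facet. When we multiply by $\eta_M$ and sum, they pair only with $\jump\eta$. The Cauchy--Schwarz inequality gives \eqref{eq:transfer}.
\end{proof}

The second lemma is a Whitney-type smoothing at a prescribed variable scale.

\begin{lemma}\label{lem:smooth}
Let $\Hs:\mathbb R^d\to(0,\infty)$ be $1$-Lipschitz and $W\in H_0^1(\Omega)$. There is $W_\Hs\in C_c^\infty(\Omega)$ with
\[
\|\Hs^{-1}(W-W_\Hs)\|+\|\nabla W_\Hs\|+\|\Hs\nabla^2W_\Hs\|\le C\|\nabla W\|,
\]
where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Take a maximal disjoint family of balls $B(x_j,\Hs_j/100)$, where $\Hs_j=\Hs(x_j)$, and put $B_j=B(x_j,\Hs_j/4)$. The balls $\frac12B_j$ cover $\mathbb R^d$. The balls $2B_j$ have bounded overlap, and $\Hs\simeq\Hs_j$ on $2B_j$. Choose a partition of unity $\theta_j\in C_c^\infty(B_j)$ with $|\nabla^k\theta_j|\lesssim\Hs_j^{-k}$ for $k\le2$.

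Extend $W$ by zero. Let $c_j$ be its mean on $B_j$ if $B_j\subset\Omega$, and $c_j=0$ otherwise. In the latter case $W$ vanishes on a fixed fraction of $2B_j$, because $\Omega$ is bounded and Lipschitz. In both cases $\|W-c_j\|_{L^2(B_j)}\lesssim\Hs_j\|\nabla W\|_{L^2(2B_j)}$. Set $W_\Hs=\sum_jc_j\theta_j$. The bound follows from
\[
W-W_\Hs=\sum_j\theta_j(W-c_j),\qquad \nabla^kW_\Hs=\sum_j(c_j-W)\nabla^k\theta_j\quad(k=1,2).\qedhere
\]
\end{proof}

\begin{theorem}[Elasticity inf--sup condition]\label{thm:infsup}
There is $\epsilon_0\in(0,1]$, depending only on $\Omega$ and the shape regularity, with the following property. Let $\Lambda_h\ge1$ be the smallest number such that
\begin{equation}\label{eq:Lambda}
\omega_M\le\Lambda_hh_{M'}+\epsilon_0\dist(M,M')\qquad\text{for all }M,M'.
\end{equation}
Then, on every shape-regular mesh,
\[
\|m\|_h\lesssim\Lambda_h\bigl(\|\ell_m\|_*+|\eta|_{\gamma,h}\bigr)\qquad\forall m=(v,\eta)\in U_h\times\Gamma_h .
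\]
\end{theorem}

\begin{proof}
No constant in this proof depends on $\epsilon_0$ until its value is fixed. The function $\Hs(x)=\min_{M'}\{\epsilon_0^{-1}\Lambda_hh_{M'}+\dist(x,M')\}$ is $1$-Lipschitz. By \eqref{eq:Lambda} and \eqref{eq:hlip},
\begin{equation}\label{eq:H}
\omega\le\epsilon_0\Hs,\qquad h\lesssim\Hs\le\epsilon_0^{-1}\Lambda_hh\qquad\text{in }\Omega .
\end{equation}
Apply \eqref{eq:bog} to each component of $\eta-\bar\eta$. This gives $W$ with entries in $H^1_0(\Omega)$ such that $\Div W=\eta-\bar\eta$ and $\|\nabla W\|\lesssim\|\eta\|$. Let $W_\Hs$ be its entrywise smoothing.

In 2D, let $w$ have rows $(\partial_2(W_\Hs)_i,-\partial_1(W_\Hs)_i)$. In 3D, let $w$ be the row-wise curl of $W_\Hs^\top-\frac12(\tr W_\Hs)I$. Direct differentiation gives the standard identities $\Div w=0$ and $\as w=\Div W_\Hs$. Lemma~\ref{lem:smooth} and \eqref{eq:H} imply
\[
\|w\|+\|h\nabla w\|\lesssim\|\eta\|,\qquad \|\omega\nabla w\|\lesssim\epsilon_0\|\eta\| .
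\]
Set $\tau=R_hw+J(\bar\eta)$. Then $b(\tau,\cdot)=0$ and $\|\tau\|\lesssim\|\eta\|$. With $e=W-W_\Hs$,
\[
\ell_m(\tau)=\|\eta\|^2-(\Div e,\eta)-(\as(w-R_hw),\eta).
\]
Since $e=0$ on $\partial\Omega$, cellwise integration by parts and the trace inequality give
\[
|(\Div e,\eta)|\lesssim|\eta|_{\gamma,h}\bigl(\|h^{-1}e\|+\|\nabla e\|\bigr)\lesssim\epsilon_0^{-1}\Lambda_h|\eta|_{\gamma,h}\|\eta\| .
\]
Together with \eqref{eq:transfer}, this yields
\[
\ell_m(\tau)\ge(1-C_1\epsilon_0)\|\eta\|^2-C_2\epsilon_0^{-1}\Lambda_h|\eta|_{\gamma,h}\|\eta\| .
\]
Fix $\epsilon_0=\min\{1,1/(2C_1)\}$. Then $\|\eta\|\lesssim\|\ell_m\|_*+\Lambda_h|\eta|_{\gamma,h}$. Finally, \eqref{eq:binfsup} gives $\|v\|_{1,h}\lesssim\|\ell_m\|_*+\|\eta\|$.
\end{proof}

\begin{remark}\label{rem:meshes}
The number $\Lambda_h$ is uniformly bounded in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item \emph{Arbitrary grading and $\omega_M\le\kappa_0h_M$, for a small fixed $\kappa_0>0$.} Here $\Lambda_h=1$ by \eqref{eq:hlip}. This includes the meshes of \cite{WZ}, where $\omega_M=O(h_M^2)$ and the mesh is fine, or $\omega_M=0$.
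\item \emph{Quasi-uniform meshes with arbitrary distortion.} Here $\Lambda_h\le\max h_M/\min h_M$.
\item \emph{Algebraically graded meshes with arbitrary distortion.} Let $h(x)\simeq r_0^{1-\theta}\max\{r_0,\dist(x,\Gamma)\}^\theta$ for some $r_0>0$, a closed set $\Gamma$, and a fixed $\theta\in(0,1)$. For $x,y\in\Omega$ and any $\epsilon>0$, Young's inequality gives
\[
h(x)\lesssim h(y)+r_0^{1-\theta}|x-y|^\theta\le h(y)+C_\epsilon r_0+\epsilon|x-y| .
\]
Since $r_0\lesssim h(y)$, this implies \eqref{eq:Lambda} with a bounded constant.
\end{enumerate}
\end{remark}

As $\Lambda_h$ is finite, \eqref{eq:Km} shows that $\Km\succ0$. Since also $\Tp\succ0$, the scheme is well posed on every shape-regular mesh, however coarse.

\section{Block preconditioners and spectral analysis}\label{sec:prec}

\subsection{Mechanical block equivalence}

Given Theorem~\ref{thm:infsup}, the next result follows by the argument of \cite[Theorem~3.3]{WZ}.

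\begin{theorem}\label{thm:mech}
We have $c_m\Dm\preceq\Km\preceq2\Dm$ with $\Lambda_h^{-2}\lesssim c_m\le1$. Moreover, $\Lambda_h^{-2}\mu\mathsf M_\gamma\lesssim\mathsf K_{\gamma\gamma}\lesssim\mu\mathsf M_\gamma$ as quadratic forms.
\end{theorem}

\begin{proof}
Write $\ell_m=\ell_{(v,0)}+\ell_{(0,\eta)}$. The triangle inequality in \eqref{eq:Km} gives $\Km\preceq2\Dm$. By \eqref{eq:A} and Theorem~\ref{thm:infsup},
\[
(\Km m,m)\ge2\mu\|\ell_m\|_*^2+s(\eta,\eta)\gtrsim\Lambda_h^{-2}\mu\|\eta\|^2 .
\]
Since $\as\tau=\as\tau^D$, \eqref{eq:A} also gives $\|\ell_{(0,\eta)}\|_{\Ac'}^2\lesssim\mu\|\eta\|^2$. These two bounds and \eqref{eq:binfsup} prove the claim on $\mathsf K_{\gamma\gamma}$. They also show that $\|\ell_{(0,\eta)}\|_{\Ac'}^2\lesssim\Lambda_h^2(\Km m,m)$. The same then holds for $\ell_{(v,0)}=\ell_m-\ell_{(0,\eta)}$.
\end{proof}

\subsection{The pressure Schur complement}

The exact Schur complement $\Sp=\Tp+\mathsf L^\top\Km^{-1}\mathsf L$ satisfies
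\begin{equation}\label{eq:max}
(\Sp p,p)=\max_m\bigl(\Ared(m,p),(m,p)\bigr).
\end{equation}
Define $\Pp$ by
\begin{equation}\label{eq:P}
(\Pp p,p)=c_0\|p\|^2+c_\lambda\|p-\bar p\|^2+|p|_z^2 .
\end{equation}
The sparse block $\Pmz$ of \cite{WZ} is the same form with $\|p\|$ in place of $\|p-\bar p\|$. So $\Pmz-\Pp$ is positive semidefinite of rank one.

\begin{theorem}\label{thm:schur}
There is $\beta\in(0,1]$, depending only on $\Omega$ and the shape regularity, such that
\[
\beta\Pp\preceq\Sp\preceq\Pp
\]
for all parameters. In particular, $\beta$ does not depend on $\Lambda_h$.
\end{theorem}

\begin{proof}
Let $p_0=p-\bar p$. The stress $\tau=-\alpha\bar pI$ satisfies $\ell_m(\tau)=0$ for every $m$. Inserting it in \eqref{eq:var} gives the upper bound.

For the lower bound, take $y$ from \eqref{eq:bog} with $\Div y=p_0$. Let $v\in U_h$ consist of the cell means of $y$. Let $\bar y_f$ be the mean of $y$ on $f$, and set
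\[
y_f=\bar y_f+\frac{\nu_f}{|\nu_f|^2}\int_f(y-\bar y_f)\cdot n,
\qquad
G|_E=\frac1{|E|}\sum_{f\subset\partial E}(y_f-v_M)\nu_{M,f}^\top\quad(E\subset M).
\]
The vector $y_f$ is single-valued, vanishes on $\partial\Omega$, and satisfies $y_f\cdot\nu_f=\int_fy\cdot n$. The trace and Poincar\'e inequalities give $|y_f-v_M|\lesssim h_M^{1-d/2}\|\nabla y\|_{L^2(M)}$. Hence
\begin{equation}\label{eq:fortin}
\|G\|+\|v\|_{1,h}\le C_0\|p_0\| .
\end{equation}
In the product $(\tau,G)$ the terms containing $y_f$ cancel between neighboring cells. Also $\int_M\tr G=\int_M\Div y$. Therefore
\[
(\tau,G)=-b(\tau,v)\quad\forall\tau\in\Sigma_h,\qquad (pI,G)=\|p_0\|^2 .
\]
Take $m=(tv,0)$ and write $\psi=\tau+\alpha pI$. By \eqref{eq:A} and \eqref{eq:fortin}, the expression in braces in \eqref{eq:var} equals
\[
\|\psi\|_\Ac^2-2t(\psi,G)+2t\alpha\|p_0\|^2\ \ge\ \bigl(2t\alpha-t^2d\Kdr C_0^2\bigr)\|p_0\|^2 .
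\]
For $t=\alpha/(d\Kdr C_0^2)$ the right-hand side is $c_\lambda\|p_0\|^2/(dC_0^2)$. By \eqref{eq:max}, the claim holds with $\beta=\min\{1,1/(dC_0^2)\}$.
\end{proof}

\subsection{Spectral analysis of the uncoupled preconditioners}

Let $\varphi=(1+\sqrt5)/2$. We recall a standard bound; see \cite[Theorem~3.10 and Corollary~3.11]{WZ}.

\begin{lemma}\label{lem:block}
Let $\mathcal M=\bigl[\begin{smallmatrix}-\mathsf K&-\mathsf L\\-\mathsf L^\top&\mathsf T\end{smallmatrix}\bigr]$ with $\mathsf K\succ0$, $\mathsf T\succeq0$, and $\mathsf S=\mathsf T+\mathsf L^\top\mathsf K^{-1}\mathsf L\succ0$. If $a\mathcal P\preceq\diag(\mathsf K,\mathsf S)\preceq a'\mathcal P$, then the eigenvalues of $\mathcal P^{-1}\mathcal M$ are real and have moduli in $[a/\varphi,a'\varphi]$.
\end{lemma}

\begin{proof}
Scale $\mathcal M$ symmetrically by $\diag(\mathsf K,\mathsf S)^{-1/2}$. The singular value decomposition of $\mathsf K^{-1/2}\mathsf L\mathsf S^{-1/2}$ splits the result into entries $\pm1$ and $2\times2$ blocks with determinant $-1$ and trace in $[-1,0]$. Their eigenvalues have moduli in $[1/\varphi,\varphi]$. Passing to the norm of $\mathcal P$ and its dual gives
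\[
(a/\varphi)\|x\|_{\mathcal P}\le\|\mathcal Mx\|_{\mathcal P^{-1}}\le a'\varphi\|x\|_{\mathcal P}.\qedhere
\]
\end{proof}

Define
\[
\mathcal P_{\rm bd}=\begin{bmatrix}\Dm&0\\0&\Pp\end{bmatrix},\qquad
\mathcal P_{\rm lt}=\begin{bmatrix}-\Dm&0\\-\mathsf L^\top&\Pp\end{bmatrix},\qquad
a=\min\{c_m,\beta\}\gtrsim\Lambda_h^{-2}.
\]

\begin{theorem}\label{thm:main}
The following hold on every shape-regular mesh, for all $\lambda\ge0$, $\mu>0$, $\alpha\in(0,1]$, $c_0\ge0$, $\Delta t>0$, and $K$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The eigenvalues of $\diag(\Km,\Pp)^{-1}\Ared$ have moduli in $[\beta/\varphi,\varphi]$.
\item The eigenvalues of $\mathcal P_{\rm bd}^{-1}\Ared$ have moduli in $[a/\varphi,2\varphi]$.
\item In the inner product of $\mathcal P_{\rm bd}$, the matrix $\mathcal P_{\rm lt}^{-1}\Ared$ has norm at most $2+\sqrt2$. Its field of values has real part at least $(1-1/\sqrt2)c_m\beta$.
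\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from Lemma~\ref{lem:block} and Theorems~\ref{thm:mech} and~\ref{thm:schur}. For (iii) we adapt the calculation of \cite[Theorem~3.14]{WZ}. Set
\[
\mathsf R=\Dm^{-1/2}\Km\Dm^{-1/2},\qquad
\mathsf G=\Dm^{-1/2}\mathsf L\Pp^{-1/2},\qquad
\mathsf W=\Pp^{-1/2}\Tp\Pp^{-1/2}+\mathsf G^\top\mathsf G .
\]
We have $c_mI\preceq\mathsf R\preceq2I$ and $c_m\Km^{-1}\preceq\Dm^{-1}\preceq2\Km^{-1}$. So Theorem~\ref{thm:schur} gives $c_m\beta I\preceq\mathsf W\preceq2I$. Moreover,
\[
\mathcal P_{\rm bd}^{1/2}\mathcal P_{\rm lt}^{-1}\Ared\mathcal P_{\rm bd}^{-1/2}
=\begin{bmatrix}\mathsf R&\mathsf G\\\mathsf G^\top(\mathsf R-I)&\mathsf W\end{bmatrix}.
\]
The diagonal part has norm at most $2$, and the off-diagonal part has norm at most $\sqrt2$. The quadratic form is $(\mathsf Ry_m,y_m)+(\mathsf Gy_p,\mathsf Ry_m)+(\mathsf Wy_p,y_p)$. Since $\mathsf G^\top\mathsf R\mathsf G\preceq2\mathsf W$, the modulus of the middle term is at most $1/\sqrt2$ times the sum of the other two.
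\end{proof}

We can also describe what happens without the rank-one term. Let
\[
\vartheta=\min_{p\ne0}\frac{(\Pp p,p)}{(\Pmz p,p)}\in(0,1].
\]

\begin{corollary}\label{cor:outlier}
For all parameters, every eigenvalue of $\diag(\Dm,\Pmz)^{-1}\Ared$, with at most one exception, has modulus in $[a/\varphi,2\varphi]$. The smallest modulus lies in $[a\vartheta/\varphi,\vartheta]$.
\end{corollary}

\begin{proof}
Put $\mathcal P^z=\diag(\Dm,\Pmz)$. Since $\vartheta\mathcal P^z\preceq\mathcal P_{\rm bd}\preceq\mathcal P^z$, Lemma~\ref{lem:block} places all moduli in $[a\vartheta/\varphi,2\varphi]$. The reciprocal eigenvalues are the stationary values of $Q(y)=(\Ared^{-1}y,y)/((\mathcal P^z)^{-1}y,y)$. Block factorization gives
\[
(\Ared^{-1}y,y)=-\|y_m\|_{\Km^{-1}}^2+\|y_p-\mathsf L^\top\Km^{-1}y_m\|_{\Sp^{-1}}^2 .
\]
Hence $Q\ge-1/c_m\ge-\varphi/a$. The matrices $(\mathcal P^z)^{-1}$ and $\mathcal P_{\rm bd}^{-1}$ agree on a hyperplane, where $Q\le\varphi/a$ by Theorem~\ref{thm:main}(ii). By the min--max principle, at most one stationary value exceeds $\varphi/a$. Finally, taking $y_m=0$ and using $\Sp\preceq\Pp$ gives $\max Q\ge1/\vartheta$.
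\end{proof}

Taking $p=1$ gives $\vartheta\le(c_0|\Omega|+|1|_z^2)/(c_\lambda|\Omega|)$. On a fixed mesh this tends to zero as $c_0,\Delta t\to0$. So the correction is necessary for a uniform condition number, although omitting it displaces only one eigenvalue.

\subsection{Removing the nearly incompressible displacement block}

From now on either $d=2$, or $d=3$ and the mesh is \emph{Cartesian}. By this we mean a tensor-product refinement of a fixed face-to-face partition of $\Omega$ into axis-parallel boxes, with $x_M$ the center of $M$. Constants may depend on that partition. For Cartesian meshes $\Lambda_h=1$.

Let $Q_h$ be the space of functions that are constant on each interaction region, and let $\Pi$ be the $L^2$ projection onto it. Then $Q_hI\subset\Sigma_h$. As in \cite{FZh}, we use a vertex divergence $\Div_h:U_h\to Q_h$, defined by
\[
(q,\Div_hv)=-b(qI,v)\qquad\forall q\in Q_h .
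\]
We add a vertex unknown that plays the role of the total pressure of \cite{LMW}. Put $\lambda_*=\lambda+\mu/d$, so that $\Kdr/2\le\lambda_*\le\Kdr$. For $x=(m,q,p)$ define the symmetric matrix $\mathcal A_4$ by
\begin{equation}\label{eq:A4}
(\mathcal A_4x,x)=\bigl(\Ared(m,p),(m,p)\bigr)+\lambda_*^{-1}\|q+\alpha\Pi(p-\bar p)-\lambda_*\Div_hv\|^2 .
\end{equation}
It can be applied in $O(N)$ operations, where $N$ is the number of macrocells. With a zero right-hand side in the $q$-equation, eliminating $q$ returns exactly the system for $\Ared$.

The pair $U_h\times Q_h$ has checkerboard modes, like the $Q_1$--$P_0$ element, for which mesh-dependent pressure seminorms go back to \cite{JP}. The next lemma gives a two-sided description of what $\Div_h$ controls. Let $q_F$ be the mean of the values of $q$ at the vertices of $F$, and set
\[
\mathcal N(q)=\sum_Fh_F^dq_F^2,\qquad |q|_{\mathcal N}^2=\min_{c\in\mathbb R}\mathcal N(q-c).
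\]
Note that $\mathcal N(q)\lesssim\|q\|^2$ and $\mathcal N(1)\simeq|\Omega|$.

\begin{lemma}\label{lem:vertex}
For all $q\in Q_h$, $\displaystyle\ \sup_{v\in U_h}\frac{(q,\Div_hv)}{\|v\|_{1,h}}\simeq|q|_{\mathcal N}$.
\end{lemma}

\begin{proof}
Denote the supremum by $X$. The subfacets of a macro-facet have the same $\nu_f$. Therefore
\[
b(qI,v)=\sum_Fq_F\,\nu_F\cdot\jump v=\sum_Mv_M\cdot g_M,\qquad g_M=\sum_{F\subset\partial M}q_F\nu_{M,F}.
\]
The left-hand side is unchanged when a constant is subtracted from $q$. So $X\lesssim|q|_{\mathcal N}$.

Conversely, the choice $v_M=-h_M^{2-d}g_M$ gives $\sum_Mh_M^{2-d}|g_M|^2\lesssim X^2$. Let $q_M$ be the mean of $q$ over the vertices of $M$. Opposite facets $F_j,F_j'$ satisfy $q_{F_j}+q_{F_j'}=2q_M$, and $\sum_F\nu_{M,F}=0$. Hence
\[
g_M=\sum_{j=1}^d(q_{F_j}-q_M)(\nu_{M,F_j}-\nu_{M,F_j'}).
\]
The $d$ vectors in this sum have length $O(h_M^{d-1})$ and determinant $\pm2^d|M|^{d-1}$. It follows that
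\begin{equation}\label{eq:osc}
\sum_M\sum_{F\subset\partial M}h_M^d(q_F-q_M)^2\lesssim X^2 .
\end{equation}
Define $r\in P_h$ by $r|_M=q_M-c$, with $c$ chosen so that $\bar r=0$. Take $y$ from \eqref{eq:bog}, and let $v$ consist of its cell means. As in \eqref{eq:fortin}, $\|v\|_{1,h}\lesssim\|r\|$. We have
\[
\|r\|^2=\sum_M(q_M-c)\int_{\partial M}(y-v_M)\cdot n_M
=\sum_M\sum_{F\subset\partial M}(q_M-q_F)\int_F(y-v_M)\cdot n_M+(q,\Div_hv),
\]
because the terms $(q_F-c)\int_Fy\cdot n_M$ cancel. The last integrals are $O(h_M^{d/2}\|\nabla y\|_{L^2(M)})$, so \eqref{eq:osc} gives $\|r\|\lesssim X$. Using \eqref{eq:osc} again, $\mathcal N(q-c)\lesssim X^2$.
\end{proof}

Let $\mathsf A_\Delta$ be the matrix of $\|v\|_{1,h}^2$, which consists of $d$ copies of a two-point Laplacian. Define
\[
(\Pq q,q)=\lambda_*^{-1}\|q\|^2+\mu^{-1}|q|_{\mathcal N}^2,\qquad
\mathcal P_4=\diag(\mu\mathsf A_\Delta,\ \mu\mathsf M_\gamma,\ \Pq,\ \Pp).
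\]

\begin{theorem}\label{thm:four}
For all parameters, the eigenvalues of $\mathcal P_4^{-1}\mathcal A_4$ have moduli in $[c\Lambda_h^{-2},C\Lambda_h^2]$, where $c,C\simeq1$.
\end{theorem}

\begin{proof}
Let $\Sigma_h^0=\{\tau\in\Sigma_h:\Pi\tr\tau=0\}$. The splitting $\Sigma_h=\Sigma_h^0\oplus Q_hI$ is orthogonal both in $L^2$ and for the compliance. Across an interior subfacet, $\jump\tau\nu_f=0$ implies $|\jump{\tr\tau}|\le d\,|\jump{\tau^D}|$. An interaction region consists of boundedly many comparable subcells, which are connected through subfacets since $\Omega$ is Lipschitz. Hence $\|\tr\tau\|\lesssim\|\tau^D\|$ on $\Sigma_h^0$, and
\begin{equation}\label{eq:dev}
\|\tau\|_\Ac^2\simeq\mu^{-1}\|\tau\|^2\qquad\forall\tau\in\Sigma_h^0 .
\end{equation}

Define $\rho_m\in\Sigma_h^0$ by $(\Ac\rho_m,\tau)=\ell_m(\tau)$ for all $\tau\in\Sigma_h^0$, and put $p_0=p-\bar p$. The minimization in \eqref{eq:var} separates over $\Sigma_h^0$ and $Q_hI$. Completing the squares, and using $(1,\Div_hv)=(\Ac\rho_m,I)=0$, we obtain
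\begin{align*}
\bigl(\Ared(m,p),(m,p)\bigr)={}&-\|\rho_m\|_\Ac^2-\Kdr\|\Div_hv\|^2-s(\eta,\eta)\\
&+2\alpha(p_0,\Div_hv)-2\alpha(\Ac\rho_m,p_0I)+(\Tp p,p).
\end{align*}
Therefore
\[
(\mathcal A_4x,x)=-(\mathsf K_*m,m)-2k_q(m)-2k_p(m)+(\Tp p,p)+\lambda_*^{-1}\|q+\alpha\Pi p_0\|^2,
\]
where
\[
(\mathsf K_*m,m)=\|\rho_m\|_\Ac^2+\frac\mu d\|\Div_hv\|^2+s(\eta,\eta),\quad
k_q(m)=(q,\Div_hv),\quad k_p(m)=\alpha(\Ac\rho_m,p_0I).
\]
The squared $L^2$ dual norm of $\ell_m$ on $Q_hI$ is $\|\Div_hv\|^2/d$. So \eqref{eq:dev} gives $(\mathsf K_*m,m)\simeq\mu\|\ell_m\|_*^2+s(\eta,\eta)$. By Theorem~\ref{thm:infsup} and \eqref{eq:binfsup},
\begin{equation}\label{eq:Kstar}
\Lambda_h^{-2}\mu\|m\|_h^2\lesssim(\mathsf K_*m,m)\lesssim\mu\|m\|_h^2 .
\end{equation}
This, Lemma~\ref{lem:vertex}, and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:k}
\mu^{-1}|q|_{\mathcal N}^2\lesssim\|k_q\|_{\mathsf K_*^{-1}}^2\lesssim\Lambda_h^2\mu^{-1}|q|_{\mathcal N}^2,
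\qquad \|k_p\|_{\mathsf K_*^{-1}}^2\le c_\lambda\|p_0\|^2 .
\end{equation}

The Schur complement of $\mathcal A_4$ in the variables $(q,p)$ has the form
\[
S_4=\max_m(\mathcal A_4x,x)=(\Tp p,p)+\lambda_*^{-1}\|q+\alpha\Pi p_0\|^2+\|k_q+k_p\|_{\mathsf K_*^{-1}}^2 .
\]
By \eqref{eq:k} and $\Tp\preceq\Sp\preceq\Pp$, we have $S_4\lesssim\Lambda_h^2\{(\Pq q,q)+(\Pp p,p)\}$.

For the lower bound, \eqref{eq:A4}, \eqref{eq:max}, and Theorem~\ref{thm:schur} give $S_4\ge\beta(\Pp p,p)\ge\beta c_\lambda\|p_0\|^2$. The triangle inequality in the last two terms of $S_4$ then gives
\[
\lambda_*^{-1}\|q\|^2+\|k_q\|_{\mathsf K_*^{-1}}^2\lesssim S_4+c_\lambda\|p_0\|^2\lesssim S_4 .
\]
By \eqref{eq:k}, $S_4\gtrsim(\Pq q,q)+(\Pp p,p)$. Lemma~\ref{lem:block} and \eqref{eq:Kstar} finish the proof.
\end{proof}

\subsection{Implementation in nearly linear time}

It remains to approximate the inverses of the scalar blocks. Let $\mathsf Z$ be the sparse matrix of
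\[
\lambda_*^{-1}\|q\|^2+\mu^{-1}\mathcal N(q).
\]
In 2D, $\mathsf Z$ is a positive diagonal matrix plus a signless graph Laplacian, so it is symmetric and diagonally dominant (SDD). In 3D it is not SDD, and we treat it separately.

\begin{lemma}\label{lem:3d}
On Cartesian meshes in 3D, an operator spectrally equivalent to $\mathsf Z^{-1}$, uniformly in $\lambda$, $\mu$, and $N$, can be set up and applied in $O(N\log N)$ operations.
\end{lemma}

\begin{proof}
Let $k$ be the largest number of cells along an edge of the fixed partition. By shape regularity, every such edge has $\simeq k$ cells, and $N\simeq k^3$. Up to a scalar factor, $\mathsf Z$ is equivalent to
\[
\mathfrak a(q)=\zeta|q|_2^2+\sum_F(4q_F)^2,\qquad \zeta=\mu/\lambda_*,
\]
where $|\cdot|_2$ is the Euclidean norm of the nodal values.

\emph{Step 1: local notation.} For a vertex $a$ of the fixed partition, let $\Omega_a$ be the union of the boxes containing $a$. Index its mesh vertices by $j\in\mathbb Z^3$, with $a$ at the origin. Label the octants by $s\in\{0,1\}^3$, where $s_i=1$ means $j_i\ge0$. Let $\mathcal S$ be the set of octants occupied by $\Omega_a$.

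Near $a$, the Lipschitz domain $\Omega$ is mapped into itself by small translations in an open cone of directions. After reversing axes, this cone contains a vector with negative components. Consequently,
\begin{equation}\label{eq:down}
s\in\mathcal S\ \text{ and }\ t\le s\quad\Longrightarrow\quad t\in\mathcal S .
\end{equation}

Let $\chi_a=(-1)^{j_1+j_2+j_3}$, and let $D_i$ be the forward difference in $j_i$. On a facet spanned by the directions $i$ and $l$ we have $4q_F=\pm D_iD_l(\chi_aq)$. On $\Omega_a$, or on the index cube $\square=\{-k,\dots,k\}^3$, define
\[
\tn g^2=(\zeta+k^{-4})|g|_2^2+k^{-2}\sum_i|D_ig|_2^2+\sum_{i<l}|D_iD_lg|_2^2 .
\]
Its matrix $\mathsf A_\square$ on the cube is a sum of Kronecker products of identities and path Laplacians. It is therefore diagonalized by the discrete cosine transform.

On a box of $\Omega_a$ with $k_1\times k_2\times k_3$ cells, let $\theta_a=\prod_i\cos(\pi j_i/(2k_i))$. Set $\theta_a=0$ outside $\Omega_a$. Then $\sum_a\theta_a^2=1$, and the discrete product rule gives $\tn{\theta_ag}\lesssim\tn g$. Thus the map $I_ag=\chi_a\theta_a\,g|_{\Omega_a}$, for $g$ on $\square$, satisfies
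\begin{equation}\label{eq:Ia}
\mathfrak a(I_ag)\lesssim\tn g^2 .
\end{equation}

\emph{Step 2: the operator.} Let the columns of $I_0$ be the $O(k)$ nonzero functions $\chi_a\theta_a^2\,1_{\{j_i=l\}}$. Let $\mathsf A_0$ be their Gram matrix for $\mathfrak a$. Define
\[
\mathsf B=I_0\mathsf A_0^{\dagger}I_0^\top+\sum_aI_a\mathsf A_\square^{-1}I_a^\top .
\]
Each mesh vertex lies in the support of $O(1)$ columns of $I_0$. So $\mathsf A_0$ is assembled and factored in $O(k^3)$ operations, and $\mathsf B$ is applied in $O(k^3\log k)$. The auxiliary space identity \cite{Xu} states that
\[
(\mathsf B^{-1}q,q)=\min\Bigl\{\mathfrak a(q_0)+\sum_a\tn{g_a}^2:\ q=q_0+\sum_aI_ag_a,\ q_0\in\operatorname{range}I_0\Bigr\}.
\]
By \eqref{eq:Ia}, this is $\gtrsim\mathfrak a(q)$. It remains to find a decomposition whose energy is $\lesssim\mathfrak a(q)$.

\emph{Step 3: removing the kernel.} Fix $a$ and put $\hat q=\chi_aq$. By \eqref{eq:down}, each cross-section $\{j_i=\text{const}\}$ of $\Omega_a$ is connected and contains the rectangle on which the other two indices are nonpositive. Let $\phi_i(j_i)$ be the mean of $\hat q$ over this rectangle. Set $g=\hat q-\sum_i\phi_i-c$, with the constant $c$ chosen so that $g$ has mean zero on $\Omega_a$.

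Then $|g|_2\lesssim|\hat q|_2$, and $D_iD_lg=D_iD_l\hat q$ for $i\ne l$. Moreover, $D_ig$ has mean zero on each of these rectangles. The discrete Poincar\'e inequality, on the cross-sections and then on $\Omega_a$, gives
\[
|D_ig|_2^2\lesssim k^2\sum_{l\ne i}|D_lD_i\hat q|_2^2,\qquad |g|_2^2\lesssim k^2\sum_i|D_ig|_2^2 .
\]
Hence $\tn{\theta_ag}^2\lesssim\tn g^2\lesssim\mathfrak a(q)$.

\emph{Step 4: extension.} Extend $\theta_ag$ by zero within each octant $s\in\mathcal S$ of $\square$. Reflect the piece in octant $s$ to a function $g^s$ on $\{0,\dots,k\}^3$. Define
\[
e^t=\sum_{s\le t}(-1)^{|t|-|s|}g^s\quad(t\in\mathcal S),\qquad
\tilde g^s=\sum_{t\in\mathcal S,\ t\le s}e^t\quad(s\in\{0,1\}^3).
\]
By \eqref{eq:down} and inclusion--exclusion, $\tilde g^s=g^s$ for $s\in\mathcal S$. If $t_i=1$, then $e^t=0$ on $\{j_i=0\}$. So the pieces $\tilde g^s$ match on the coordinate planes. Reflecting them back gives an extension $g_a$ of $\theta_ag$ to $\square$ with $\tn{g_a}^2\lesssim\mathfrak a(q)$.

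Finally, $I_ag_a=\theta_a^2q-\chi_a\theta_a^2(\sum_i\phi_i+c)$. Therefore $q_0=q-\sum_aI_ag_a$ lies in the range of $I_0$. By \eqref{eq:Ia}, $\mathfrak a(q_0)\lesssim\mathfrak a(q)$.
\end{proof}

We use the following theorem of Kyng and Sachdeva \cite[Theorem~1.1]{KS}. Let $\mathsf A$ be an $n\times n$ graph Laplacian with $O(n)$ nonzeros. In expected time $O(n\log^3n)$ one can compute a Cholesky-factored matrix $\tilde{\mathsf A}$ with $O(n\log^3n)$ nonzeros in its factors, such that $\frac12\mathsf A\preceq\tilde{\mathsf A}\preceq\frac32\mathsf A$ with probability $1-1/\mathrm{poly}(n)$. By the doubling and grounding reductions \cite{Gr}, the inverse of a positive definite SDD matrix is approximated spectrally at the same cost.

\begin{theorem}\label{thm:cost}
Let $d=2$ with $\Lambda_h\lesssim1$, or let $d=3$ with a Cartesian mesh. Suppose that $\kappa_MI\preceq K\preceq C_K\kappa_MI$ on each cell, with $C_K$ fixed and $\kappa_M>0$ arbitrary. Then an operator spectrally equivalent to $\mathcal P_4^{-1}$ can be built, with high probability, in expected time $O(N\log^3N)$. With this preconditioner, MINRES for $\mathcal A_4$ reduces the error in the $\mathcal P_4$-norm by a factor $\varepsilon\in(0,\frac12]$ in
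\[
O\bigl(N\log^3N\,\log(1/\varepsilon)\bigr)
\]
operations of exact arithmetic. The constants are independent of $\lambda$, $\mu$, $\alpha$, $c_0$, $\Delta t$, and the $\kappa_M$.
\end{theorem}

\begin{proof}
The matrix $\mathsf M_\gamma$ is diagonal and $\mathsf A_\Delta$ is SDD.

For $\Pp$, \eqref{eq:dof} gives $|p|_z^2\simeq\sum_Ft_F\jump p^2$ with $t_F=\Delta t\,h_F^{d-2}(\sum_{M\supset F}\kappa_M^{-1})^{-1}$. Thus
\[
(\Pp p,p)\simeq\min_{c\in\mathbb R}\Bigl\{c_0\|p\|^2+c_\lambda\|p-c\|^2+\sum_Ft_F\jump p^2\Bigr\}.
\]
As a form in $(p,c)$, the expression in braces is positive definite and SDD, with $O(N)$ nonzeros. So $\Pp^{-1}$ is equivalent to a principal block of the inverse of an SDD matrix.

For $\Pq$, write
\[
(\Pq q,q)=\min_{r+c=q}\bigl\{\lambda_*^{-1}\|r+c\|^2+\mu^{-1}\mathcal N(r)\bigr\}.
\]
We have $|\Omega|c^2\simeq\mathcal N(c)\lesssim\mathcal N(r)+\|r+c\|^2$ and $\lambda_*^{-1}\le d/\mu$. So the expression in braces is equivalent to $(\mathsf Zr,r)+\lambda_*^{-1}|\Omega|c^2$. Hence
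\[
\Pq^{-1}\simeq\mathsf Z^{-1}+\lambda_*|\Omega|^{-1}\mathbf 1\mathbf 1^\top .
\]
The matrix $\mathsf Z$ is SDD in 2D and is covered by Lemma~\ref{lem:3d} in 3D.

Each block inverse thus has a spectrally equivalent approximation of the stated cost. By Theorem~\ref{thm:four}, the preconditioned matrix has a bounded condition number, so MINRES needs $O(\log(1/\varepsilon))$ iterations.
\end{proof}

Any other uniformly equivalent preconditioner for these SDD matrices may replace the randomized factorization.

\section{Conclusions}\label{sec:concl}

The pressure Schur complement of the Wei--Zhao scheme is equivalent to the explicit form \eqref{eq:P} on every shape-regular mesh. Uncoupled preconditioning is therefore robust with no condition on storage, permeability, or time step. Displacement and rotation can be separated whenever $\Lambda_h$ is bounded. After one vertex unknown is added, only scalar blocks remain. On the meshes of Theorem~\ref{thm:cost}, these give a solver of nearly linear cost over the whole parameter range.

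Two questions remain open. We have not decided whether the factor $\Lambda_h$ can be removed on meshes that are both steeply graded and strongly distorted. On such meshes our uniform bound is Theorem~\ref{thm:main}(i), which keeps the mechanics block coupled. We also have no nearly linear solver for non-Cartesian hexahedral meshes, although Theorem~\ref{thm:main} applies to them. All results concern the algebraic system; we make no claim about the accuracy of the scheme on strongly distorted meshes.

\end{document}
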